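\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\df}{def}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}
\title{Stability for maximal $K_{r+1}$-free graphs over the whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Popielarz, Sahasrabudhe and Snyder proved that a maximal $K_{r+1}$-free graph with $n$ vertices and $t_r(n)-m$ edges becomes complete $r$-partite after the deletion of $O(mn^{-1/r})$ vertices. We strengthen this in three ways. For $m\le n$ we find the correct order of magnitude, which jumps at $n/r,2n/r,\dots,(r-1)n/r$. We prove their conjecture on the sharp constant for $r\le3$ and disprove it for every $r\ge4$. For $m=Cn^{\frac{r+1}{r}}$ with $1\le C\le(\log n)^{2/r}$, we show that the largest guaranteed Tur\'an subgraph has $n\exp(-\Theta(C^{r/2}))$ vertices.
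\end{abstract}

\section{Introduction}

Fix $r\ge2$. A graph is \emph{$(r+1)$-saturated} if it is $K_{r+1}$-free and ceases to be so when any edge is added. Let $T_r(n)$ be the $r$-partite Tur\'an graph and $t_r(n)$ its number of edges. Complete $r$-partite subgraphs are always understood to be induced.

By the Erd\H{o}s--Simonovits stability theorem \cite{sim}, a $K_{r+1}$-free graph with nearly $t_r(n)$ edges is close to $T_r(n)$ in edit distance. Tyomkyn and Uzzell \cite{tu} asked whether, for saturated graphs, one can reach a complete $r$-partite graph by deleting a few vertices instead. Let $g_r(G)$ be the least number of vertices whose deletion makes $G$ complete $r$-partite, and let $g_r^*(G)$ be the least number whose deletion leaves an $r$-partite Tur\'an graph. Let $\mathcal S_r(n,m)$ be the family of $(r+1)$-saturated graphs with $n$ vertices and at least $t_r(n)-m$ edges, and let $g_r(n,m)$ and $g_r^*(n,m)$ be the maxima of the two parameters over this family. Brouwer \cite{br} showed that $g_r(n,m)=0$ for $m\le\lfloor n/r\rfloor-2$ and $n\ge2r+1$. Popielarz, Sahasrabudhe and Snyder proved the following.

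\begin{theorem}[\cite{pss}]\label{pss}
For large $n$ we have $g_r(n,m)=O(mn^{-1/r})$. For fixed $\varepsilon>0$, this is the correct order when $(1-\frac1r+\varepsilon)n\le m\le n^{\frac{r+1}{r}}$.
\end{theorem}

Later work has treated other forbidden graphs \cite{ger,wwy,wwyy} and hypergraphs \cite{hou}. For cliques, we know of no improvement on Theorem~\ref{pss}. Three questions were left open in \cite{pss}, one for each range of $m$, and we take them in turn.

The first \cite[Problem 5.1]{pss} concerns $n/r\le m\le(r-1)n/r$. For $r\ge3$, Theorem~\ref{pss} has the wrong exponent here. Write $y_+=\max\{y,0\}$.

\begin{theorem}\label{linear}
Uniformly for $0\le m\le n$,
\[
1+g_r(n,m)=\Theta\bigg(1+\sum_{k=2}^r\Big(m-\frac{(k-1)n}{r}\Big)_+^{\frac{k-1}{k}}\bigg).
\]
In particular, $g_r(n,cn)=\Theta(n^{\frac{k-1}{k}})$ for fixed $c$ with $\frac{k-1}r<c\le\frac kr$ and $2\le k\le r$.
\end{theorem}

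The second question concerns the constant. Put $n'=(1-1/r)n$ and
\[
\Phi_r(n,m)=\max_{t\in\mathbb Z,\ 0\le t\le m/n'}\bigg(2^{2-r}\,t\,\Big(\frac{m-tn'}{r-1}\Big)^{r-1}\bigg)^{1/r}.
\]
When $m\gg n$ this is $(1+o(1))\frac m{2r}(4/n')^{1/r}$. It is asymptotically the best value given by the construction in \cite{pss} (see Section~\ref{final}), and Conjecture 5.2 of \cite{pss} asserts that this construction is asymptotically optimal for $n\ll m\ll n^{\frac{r+1}r}$. We show that the conjecture holds if and only if $r\le3$.

\begin{theorem}\label{constants}\leavevmode
\begin{enumerate}
\item[(a)] If $r\in\{2,3\}$, $\varepsilon>0$ is fixed and $n'+\varepsilon n\le m\ll n^{\frac{r+1}r}$, then $g_r(n,m)=(1+o(1))\Phi_r(n,m)$.
\item[(b)] For fixed $c$ with $1/3<c\le2/3$ we have $g_3(n,cn)=(1+o(1))\sqrt{(c-1/3)n}$.
\item[(c)] For $r\ge4$ there are constants $\alpha_r\ge(17/16)^{1/r}$ and $\beta_r$, both tending to $2e$ as $r\to\infty$, such that for $n\ll m\ll n^{\frac{r+1}r}$,
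\[
\alpha_r-o(1)\le g_r(n,m)/\Phi_r(n,m)\le\beta_r+o(1).
\]
\end{enumerate}
\end{theorem}

Parts (a) and (b) give the asymptotics of $g_3(n,cn)$ for every $c>1/3$, answering a question of Tyomkyn and Uzzell recorded in \cite{pss}. We do not find the exact constant for any $r\ge4$.

The third question \cite[Problem 5.3]{pss} concerns $m=Cn^{\frac{r+1}r}$ with $C$ large, where Theorem~\ref{pss} says nothing. It was shown in \cite{pss} that there need not be a Tur\'an subgraph on more than $O(\frac{\log C}C)n$ vertices, and no non-trivial bound was obtained in the other direction. We show that a Tur\'an subgraph of linear order exists for every fixed $C$, and we determine the exponent up to a constant factor.

\begin{theorem}\label{beyond}
Let $n$ be large, $m\ge n$ and $C=mn^{-\frac{r+1}r}$. Then
\[
\log\frac n{n-g_r^*(n,m)}=\Theta\big(\min\{C+C^{r/2},\ \log n\}\big).
\]
\end{theorem}

For small $C$ this is Theorem~\ref{pss}. It also shows that a Tur\'an subgraph of linear order is guaranteed precisely when $m=O(n^{\frac{r+1}r})$.

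\subsection{Organization and Notation}

Section~\ref{upper} proves the upper bounds in Theorems~\ref{linear} and~\ref{constants}. As in \cite{pss}, we first remove a small set to leave an $r$-partite graph. We then replace the induction of \cite{pss} by Bollob\'as's two families theorem, which covers the missing edges by few bicliques. That theorem has long been used for saturation problems (see \cite{bol,cal}), and thinning a family of sets in this way is the idea behind representative families \cite{mon}. Section~\ref{constructions} gives the lower bounds. Section~\ref{threshold} proves Theorem~\ref{beyond}, extending an argument of Hunter, Milojevi\'c, Sudakov and Tomon \cite{hmst} from two classes to $r$. Section~\ref{remarks} lists what remains open.

Throughout, $n$ is large and $f\ll g$ means $f=o(g)$. Implied constants depend on $r$ and on other fixed parameters. We write $N(S)$ for the common neighbourhood of $S$ in $G$, and $\tau$ for the vertex cover number. In a multipartite graph, a \emph{transversal} has one vertex in each class, and a \emph{biclique} is a complete bipartite subgraph whose sides lie in two of the classes.

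\section{The Upper Bounds in Theorems \ref{linear} and \ref{constants}}\label{upper}

\subsection{Preliminary lemmas}

We need two classical results.

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}]\label{aes}
A $K_{r+1}$-free graph on $n$ vertices with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
\end{theorem}

\begin{theorem}[Bollob\'as \cite{bol}]\label{bol}
If $A_i,B_i$ are finite sets with $A_i\cap B_j=\emptyset$ exactly when $i=j$, then $\sum_i\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1$.
\end{theorem}

Put $\df(H)=(1-1/r)|H|^2/2-e(H)$. This is non-negative for $K_{r+1}$-free $H$, and is at most $m+O(1)$ on $\mathcal S_r(n,m)$. For an $n$-vertex graph $G$ and $S\subseteq V(G)$, counting edges gives
\begin{equation}\label{delete}
\df(G)\ge\df(G-S)+\sum_{v\in S}\big(n'-d(v)-|S|/2\big).
\end{equation}
If $H$ is $r$-partite with classes $V_1,\dots,V_r$, its \emph{$r$-partite complement} $F$ consists of the non-edges between distinct classes, and
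\begin{equation}\label{partite}
\df(H)=e(F)+\tfrac12\sum_i\big(|V_i|-|H|/r\big)^2.
\end{equation}

\begin{lemma}\label{partition}
Fix $0<\eta\le\eta_0=1/(10r^2)$. Let $m\le n^{5/3}$ and $G\in\mathcal S_r(n,m)$, and let $T$ be the set of vertices of degree less than $n'-\eta n$. Then $|T|=O((m+1)/n)$, and $G-T$ is $r$-partite with classes $V_i$ of size $n/r+O(\sqrt{m+1})$. Its $r$-partite complement $F$ has maximum degree at most $2\eta n$, and
\begin{equation}\label{budget}
e(F)+\sum_{v\in T}\big(n'-d(v)-|T|/2\big)\le m+O(1),
\end{equation}
where every summand is positive.
\end{lemma}

\begin{proof}
For $S\subseteq T$ with $|S|\le\eta n$, inequality \eqref{delete} gives $|S|\eta n/2\le m+O(1)$. This bounds $|T|$. Since $1-\frac1r-\frac{3r-4}{3r-1}>\frac1{3r^2}$, Theorem~\ref{aes} applies to $G-T$. Now \eqref{delete} with $S=T$ and \eqref{partite} give the class sizes and \eqref{budget}. Finally, $d_F(v)\le n-|V_i|-d(v)\le2\eta n$ for $v\in V_i$.
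\end{proof}

We keep this notation for the rest of the section. Clearly $g_r(G)\le|T|+\tau(F)$. A \emph{witness} for an edge $ab$ of $F$ is an $(r-1)$-clique of $G$ inside $N(\{a,b\})$. Every edge of $F$ has a witness, by saturation, and every witness meets $T$. The next lemma drives all our upper bounds.

\begin{lemma}\label{key}
Let $K$ be a $j$-clique of $G$, let $U\subseteq V(G)\setminus(T\cup K)$, and let $F[U]$ have maximum degree at most $\Delta$. Suppose that exactly $\ell$ classes contain more than $r\Delta$ vertices of $N(K)\cap U$, and put $k=r+1-j-\ell$. Let $D\ge1$, let $L$ be the set of vertices of degree at most $D$ in $F[U]$, and let $E$ be the set of edges of $F[L]$ having a witness $Z$ with $K\subseteq Z\subseteq K\cup U$.

If $E\ne\emptyset$, then $k\ge2$ and $E$ is contained in the union of $O(D^{k-2})$ bicliques of $F[L]$ of the form
\[
\big(N(K\cup h)\cap L\cap V_i,\ N(K\cup h)\cap L\cap V_{i'}\big),
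\]
where $h$ is a $(k-2)$-subset of $U\setminus(V_i\cup V_{i'})$. Their sides have size at most $D$, so $\tau(E)=O(D^{k-1})$.
\end{lemma}

\begin{proof}
Let $U'$ be the part of $N(K)\cap U$ outside the $\ell$ classes. Any clique in $U'$ extends greedily by a vertex of $N(K)\cap U$ from each of those classes. Hence all cliques in $U'$ have fewer than $k$ vertices.

Let $ab\in E$ have witness $Z$ as in the statement. The $r+1-j$ vertices of $(Z\setminus K)\cup\{a,b\}$ lie in distinct classes, so at least $k$ of them lie in $U'$. These do not form a clique, so they include $a$ and $b$. Thus $k\ge2$, and $a,b\in N(h)$ for some $(k-2)$-clique $h\subseteq U'$.

Fix classes $V_i,V_{i'}$ joined by an edge of $E$. Take a minimal family $\mathcal H$ of $(k-2)$-cliques in $U'\setminus(V_i\cup V_{i'})$ such that each edge of $E$ between these classes lies in $N(h)$ for some $h\in\mathcal H$. By minimality, each $h\in\mathcal H$ has such an edge $ab$ that lies in $N(h)$ and in no other $N(h')$. Let $B_h$ be the set of neighbours of $a$ or $b$ in $F[U]$. Then $|B_h|\le2D$, and $h'\cap B_h=\emptyset$ exactly when $h'=h$. Theorem~\ref{bol} gives $|\mathcal H|=O(D^{k-2})$.

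The displayed pair is a biclique of $F$ because $U'$ contains no $K_k$. Both its sides are non-empty, so each has at most $D$ vertices.
\end{proof}

\begin{corollary}\label{bicliques}
Let $D\ge\max\{|T|,1\}$ and let $L$ be the set of vertices of degree at most $D$ in $F$. Then $E(F[L])$ is the union of $O(|T|D^{r-2})$ bicliques, and $\tau(F)\le2e(F)/D+O(|T|D^{r-1})$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{key} with $U=V(G)\setminus T$ and $\Delta=2\eta n$ to every non-empty clique $K\subseteq T$. Those of size $j$ contribute $O(|T|^jD^{r-1-j})$ bicliques. At most $2e(F)/D$ vertices of $F$ lie outside $L$.
\end{proof}

For $m\ll n^{\frac{r+1}r}$, the choice $D=n^{1/r}$ already recovers the upper bound of Theorem~\ref{pss}.

\subsection{The linear range}\label{linproof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{linear}]
Let $m\le n$ and $\eta=\eta_0$, so that $|T|=O(1)$. For a clique $K$ put $\mu_K=\df(G-K)+1$. We first show that
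\begin{equation}\label{mu}
e(F-K)=O(\mu_K)\qquad\text{and}\qquad|V_i|\le n/r+O(\sqrt{\mu_K}).
\end{equation}
If $T\subseteq K$, this follows from \eqref{partite} applied to $G-K$. Otherwise $G-K$ has a vertex of degree less than $n'-\eta n$. Then $\mu_K\ge\eta n-O(1)$ by \eqref{delete}, and \eqref{mu} follows from Lemma~\ref{partition}.

Call $v\notin K$ \emph{exceptional for $K$} if $v\in T$ or $d_{F-K}(v)>\mu_K/(4r^2)$. By \eqref{mu} there are $O(1)$ such vertices. Let $U_K$ be the set of the other vertices outside $K$. Let $\mathcal K$ be the family of cliques that can be built from $\emptyset$ by repeatedly adding a vertex exceptional for the current clique. Then $|\mathcal K|=O(1)$. Delete the $O(1)$ vertices that lie outside $U_K$ for some $K\in\mathcal K$.

Let $Z$ be a witness for a remaining edge of $F$, and choose $K\in\mathcal K$ maximal subject to $K\subseteq Z$. Then $Z\subseteq K\cup U_K$, and $K\ne\emptyset$ because $Z$ meets $T$. It therefore suffices to cover, for each non-empty $K\in\mathcal K$, the edges of $F[U_K]$ with such a witness.

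Apply Lemma~\ref{key} with $U=U_K$ and $\Delta=\mu_K/(4r^2)$, and let $j,\ell,k$ be as there. We may assume $2\le k\le r$. With $D=\mu_K^{1/k}$, the edges in question have a cover of size
\[
2e(F-K)/D+O(D^{k-1})=O\big(\mu_K^{(k-1)/k}\big).
\]
It remains to bound $\mu_K$. By \eqref{mu} we have $|N(K)|\le\ell n/r+\mu_K/4+O(\sqrt{\mu_K})$. Also $\sum_{v\in K}d(v)\le(j-1)n+|N(K)|$. So \eqref{delete} with $S=K$ gives
\[
m+O(1)\ge\mu_K+n-\frac{jn}r-|N(K)|\ge\frac{(k-1)n}r+\frac34\mu_K-O(\sqrt{\mu_K}).
\]
Hence $\mu_K\le2(m-(k-1)n/r)+O(1)$, as required.
\end{proof}

\subsection{The constants}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{constants}(a) and (c)]
Fix a small $\eta>0$, and put $q=r-2$, $\rho=n^{1/r}$ and $\Lambda=m/\rho$. We have $|T|=o(\rho)$, $|T|\rho^{r-1}=O(\Lambda)$ and $\tau(F)=O(\Lambda)$. Let $T_0$ be the set of vertices of $T$ with at most $2r\eta n$ neighbours in every class. By \eqref{budget},
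\begin{equation}\label{T0}
e(F)+|T_0|n'\le(1+11r^2\eta)m.
\end{equation}

Choose $\omega\to\infty$ so slowly that $\omega^r(|T|+1)=o(\rho)$. Put $D=\omega\rho$ and let $L$ be the set of vertices of degree at most $D$ in $F$. It omits $o(\Lambda)$ vertices. Apply Lemma~\ref{key} with $U=V(G)\setminus T$ and $\Delta=2\eta n$ to each non-empty clique $K\subseteq T$. If $|K|\ge2$, or $K=\{x\}$ with $x\notin T_0$, then $k<r$, and the resulting covers have total size $O(|T|^2D^{r-2})=o(\Lambda)$. Remove them from $L$.

The remaining cliques give a list of $O(|T|D^{r-2})$ bicliques, each described by a vertex $x\in T_0$, a pair of classes and a $q$-set $h$. Let $W$ be the union of these sets $h$. Then $|W|=o(\Lambda)$. The number of vertices lying in more than $\rho/\omega$ of the listed bicliques is $O(|T|D^{r-1}\omega/\rho)=o(\Lambda)$. Remove these vertices and $W$ as well, leaving $L_0\subseteq L$. We have
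\[
g_r(G)\le\tau(F[L_0])+o(\Lambda).
\]

Assign each edge of $F[L_0]$ to a listed biclique containing it. A \emph{piece} is a non-empty matching in $F[L_0]$ whose edges are all assigned to bicliques with the same $x$ and the same classes $V_i,V_{i'}$. It \emph{uses} those edges of $F$ that join two of its vertices, or join one of its vertices to $W\setminus(V_i\cup V_{i'})$.

\begin{claim}\label{pieces}
If $p$ pieces use disjoint sets of edges and contain $\nu=O(\Lambda)$ edges in total, then, with $0^0=1$,
\[
\nu^r\le\frac{q^q}{q!}\,2^{-q}\,p\,\Big(\frac{e(F)+o(m)}{r-1}\Big)^{r-1}.
\]
\end{claim}

\begin{proof}
Consider one piece. For each $h$ occurring in it, let $a_h$ be the number of its edges assigned to $h$. Among their $2a_h$ ends, let $u_h$ have the fewest $F$-neighbours in $W\setminus(V_i\cup V_{i'})$, say $b_h$. The piece uses at least $\sum_h(a_h^2+2a_hb_h)$ edges.

Let $B_h$ consist of these $b_h$ neighbours, together with one vertex of $h'\setminus h$ for every other $h'$ of the piece with $u_h\in N(h')$. As $u_h$ lies in the biclique of each such $h'$, we have $|B_h|\le b_h+\rho/\omega$. Also $h'\cap B_h=\emptyset$ exactly when $h'=h$. Writing $y_h=b_h+\rho/\omega+q$, Theorem~\ref{bol} gives $\sum_hy_h^{-q}\le1/q!$.

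Now sum over all the pieces, and put $X=\sum a_h^2$ and $Y=\sum a_hy_h$. Then $X+2Y\le e(F)+o(m)$. H\"older's inequality gives
\[
\nu^r=\Big(\sum a_h\Big)^r\le XY^q\sum y_h^{-q}\le XY^qp/q!,
\]
and the AM--GM inequality gives $XY^q\le(q/2)^q\big((X+2Y)/(r-1)\big)^{r-1}$.
\end{proof}

We have $\Phi_r(n,m)=\Theta(\Lambda)$, and $\Phi_r(n,(1+\delta)m)\le\Phi_r(n,m)+O(\sqrt\delta\,\Lambda)$ for $0<\delta\le2$. So if $p\le\lambda|T_0|$, the claim and \eqref{T0} yield
\begin{equation}\label{nu}
\nu\le(\lambda q^q/q!)^{1/r}\big(1+O(\sqrt\eta)\big)\Phi_r(n,m),
\end{equation}
with an implied constant independent of $\eta$. We apply this in three ways, and then let $\eta\to0$.

For general $r$, split a maximal matching of $F[L_0]$ into at most $\binom r2|T_0|$ pieces. They are vertex-disjoint and avoid $W$, so they use disjoint sets of edges. Since $\tau(F[L_0])\le2\nu$, we obtain (c) with $\beta_r=2\big(\binom r2q^q/q!\big)^{1/r}$, which tends to $2e$.

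For $r=2$, take a maximum matching. K\H{o}nig's theorem gives $\tau(F[L_0])=\nu$, and \eqref{nu} holds with $\lambda=1$.

For $r=3$, take a maximum matching of $F[L_0]$ between each of the three pairs of classes, and split each according to $x$. By K\H{o}nig's theorem, their total size is at least $\tau(F[L_0])$. Pieces from different matchings also use disjoint sets of edges, since the class of an end in $W$ determines the pair. Discard the pieces with at most $2D$ edges, losing $O(|T|D)=o(\Lambda)$ edges. If two surviving pieces had the same $x$, then $N(x)$ would contain more than $2D$ vertices of $L$ in each class, and hence a triangle. So \eqref{nu} again holds with $\lambda=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{constants}(b)]
Fix a small $\eta$. Call a class \emph{rich} for $x$ if it contains more than $6\eta n$ neighbours of $x$.

Suppose first that $d(x)+d(y)>2n/3+25\eta n$ for all distinct $x,y$. Then at most one vertex has exactly one rich class. Let $ab\in E(F)$ with $a\in V_1$ and $b\in V_2$, say, and let $\{x,y\}$ be a witness. The vertices $x,y$ have at most $6\eta n$ common neighbours in $V_1$, as otherwise one of these is adjacent to $b$ and completes a $K_4$. The same holds in $V_2$. By our assumption on degrees, $V_3$ must be rich for one of them, say $x$. Neither $V_1$ nor $V_2$ is rich for $x$, or else $xb$ or $xa$ would extend greedily to a $K_4$.

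Thus the same vertex $x\in T$ serves for every edge of $F$. Its neighbourhoods in $V_1$ and $V_2$ form a biclique of $F$, since $V_3$ is rich. Hence $\tau(F)\le\sqrt{e(F)}$, and \eqref{budget} gives $e(F)\le(c-1/3+13\eta)n$.

Now suppose that $d(x)+d(y)\le2n/3+25\eta n$ for some distinct $x,y$. By \eqref{delete} with $S=T\cup\{x,y\}$, we have $e(F-\{x,y\})\le(c-2/3+26\eta)n$. For small $\eta$ this forces $c=2/3$. Run the argument of Section~\ref{linproof} with $\eta_0$; we may take our classes to be subsets of the classes used there. Cliques with $k=3$ have $\mu_K=O(1)$. Each clique with $k=2$ gives $O(1)$ bicliques, by Lemma~\ref{key} with $D=n$. So, after deleting $O(1)$ vertices, $F$ is a union of bicliques whose number is bounded independently of $\eta$. Once $x,y$ are deleted, each has a side of size at most $\sqrt{26\eta n}$. Hence $\tau(F)\le\sqrt{n/3}$ for small $\eta$.
\end{proof}

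\section{Constructions}\label{constructions}

\subsection{Auxiliary graphs of removed edges}

As in \cite{pss}, we remove edges from a Tur\'an graph and add a few vertices that prevent their return.

\begin{observation}\label{complete}
Let $G_0$ be $K_{r+1}$-free with vertex partition $T,V_1,\dots,V_r$. Suppose that each $V_i$ is independent and has a vertex adjacent to all of $\bigcup_{j\ne i}V_j$. Let $G$ be an $(r+1)$-saturated supergraph of $G_0$ on the same vertices. Then each $V_i$ is independent in $G$. Consequently, if a complete $r$-partite subgraph of $G-T$ has $r$ non-empty parts, these parts are contained in distinct classes $V_i$.
\end{observation}

\begin{proof}
An edge inside $V_i$ would form a $K_{r+1}$ with the given vertices of the other classes. A complete $r$-partite graph with non-empty parts is uniquely $r$-colourable.
\end{proof}

A \emph{$k$-gadget} consists of a $k$-partite graph $\Gamma$, a subgraph $\Gamma_0$ and sets $N_1,\dots,N_t\subseteq V(\Gamma)$ such that:
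\begin{enumerate}
\item[(i)] every transversal contained in some $N_p$ spans an edge of $\Gamma$;
\item[(ii)] each edge of $\Gamma_0$ is the only edge of $\Gamma$ spanned by some such transversal.
\end{enumerate}

\begin{prop}\label{gadget}
Given a $k$-gadget with $2\le k\le r$ and $|\Gamma|+t=o(n)$, we have $g_r(n,m)\ge\tau(\Gamma_0)$ whenever $m\ge(k-1)tn/r+e(\Gamma)+2rt^2$.
\end{prop}

\begin{proof}
Place the classes of $\Gamma$ inside the first $k$ classes of $T_r(n-t)$, and delete the edges of $\Gamma$. Add an independent set $T=\{x_1,\dots,x_t\}$, joining $x_p$ to $N_p\cup V_{k+1}\cup\dots\cup V_r$. Since $t_r(n-t)\ge t_r(n)-tn'$, the result has at least $t_r(n)-m$ edges. It is $K_{r+1}$-free by (i). Extend it to a saturated graph $G$. By (ii), no edge of $\Gamma_0$ is restored.

A complete $r$-partite subgraph of $G$ omitting fewer than $\tau(\Gamma_0)$ vertices contains a vertex of each $V_i\setminus V(\Gamma)$. By Observation~\ref{complete}, it contains no edge of $\Gamma_0$ as a pair of vertices. So the omitted vertices cover $\Gamma_0$, a contradiction.
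\end{proof}

Disjoint unions of $k$-gadgets are $k$-gadgets. Thus, if $n\ll m\ll n^{\frac{r+1}r}$, an $r$-gadget with $t=O(1)$, $e(\Gamma)=O(n)$ and $|\Gamma|=O(n^{1-1/r})$ gives
\begin{equation}\label{ratio}
g_r(n,m)\ge(1-o(1))\frac{m\,\tau(\Gamma_0)}{tn'+e(\Gamma)}.
\end{equation}

Most of our gadgets have the following form. Start with a $(k-2)$-partite graph on $W=W_3\cup\dots\cup W_k$, and let $\mathcal H$ be its set of independent transversals. (If $k=2$, then $\mathcal H=\{\emptyset\}$.) For each $h\in\mathcal H$, choose an integer $a_h\ge1$ and a set $M_h\subseteq W\setminus h$ meeting every other member of $\mathcal H$. Add new sets $A_h$ and $B_h$ of size $a_h$ to classes $1$ and $2$. Join $A_h$ to $B_h$, and join both to $M_h$. The edges between the sets $A_h$ and $B_h$ form $\Gamma_0$. Take $t=1$ and $N_1=V(\Gamma)$.

An independent transversal of $\Gamma$ would consist of some $h\in\mathcal H$ and vertices of $A_h$ and $B_h$, which is impossible. So (i) holds, and (ii) is immediate. We call this a \emph{cell gadget}. It satisfies
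\[
\tau(\Gamma_0)=\sum_ha_h,\qquad e(\Gamma)=e(\Gamma[W])+\sum_h\big(a_h^2+2a_h|M_h|\big).
\]

\subsection{The final constructions}\label{final}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{linear} and Theorem~\ref{constants}(a), (b)]
Take the cell gadget with $|W_\ell|=s$, no edges in $W$, $M_h=W\setminus h$ and $a_h=2s$. It has $\tau(\Gamma_0)=2s^{k-1}$ and $e(\Gamma)\le4(k-1)s^k$. Apply Proposition~\ref{gadget} with $s$ as large as possible. One copy, for each $2\le k\le r$, proves Theorem~\ref{linear}. The case $r=3$, $k=2$ gives (b).

With $k=r$, take $t$ copies, where $t$ attains the maximum in $\Phi_r(n,m)$. Then $4(r-1)ts^r=(1+o(1))(m-tn')$, so $2ts^{r-1}=(1+o(1))\Phi_r(n,m)$. This bound is also given by \cite[Proposition 3.3]{pss}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{constants}(c)]
We give two gadgets.

\emph{A gain for every $r\ge4$.} Let $k=r$ and let $s$ be even. For $\ell\in\{3,4\}$, let $W_\ell=S_\ell\cup R_\ell$ with $|S_\ell|=s/2$ and $|R_\ell|=s$. For $\ell\ge5$, let $|W_\ell|=s$. The only edges in $W$ join all of $R_3$ to all of $R_4$. There are two kinds of $h\in\mathcal H$.
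\begin{itemize}
\item There are $s^{r-2}$ that meet exactly one of $R_3,R_4$. Let $M_h$ be $W\setminus h$ with the other of these two sets removed, and let $a_h=2s$. A member of $\mathcal H$ avoiding $M_h$ contains the vertex of $h$ in $R_3\cup R_4$. It therefore avoids the removed set, and so equals $h$.
\item There are $s^{r-2}/4$ that meet neither. Let $M_h=W\setminus h$ and $a_h=s$.
\end{itemize}
In both cases $|M_h|\le rs-a_h$. Hence
\[
e(\Gamma)\le s^2+2rs\,\tau(\Gamma_0)-\sum_ha_h^2=s^2+2rs\,\tau(\Gamma_0)-\tfrac{17}4s^r.
\]
Choose $s$ with $\frac{17}4s^r=(1+o(1))n'$. Then \eqref{ratio} gives
\[
g_r(n,m)\ge(1-o(1))\frac m{2rs}=(1-o(1))(17/16)^{1/r}\Phi_r(n,m).
\]

\emph{A gain of $2e$ for large $r$.} Let $k=\lceil\sqrt r\rceil\ge3$ and $q=r-k$, and let $s$ be a multiple of $q$. We build an $r$-gadget. A \emph{pattern} is a sequence $\mathbf i=(i_{k+1},\dots,i_r)$ of positive integers with sum $q^2$. In each class $\ell\le k$, put a set $W_{\ell,\mathbf i}$ of size $s$ for each pattern $\mathbf i$. In each class $\ell>k$, put sets $W_{\ell,1},\dots,W_{\ell,q^2}$ of size $s/q$. All these sets are disjoint, and $W$ denotes their union. Define the boxes
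\[
\Pi_{\mathbf i}=\prod_{\ell\le k}W_{\ell,\mathbf i}\times\prod_{\ell>k}W_{\ell,i_\ell}.
\]
For $j\le k$, a \emph{$j$-line} is a set of $s$ points of one box that agree outside coordinate $j$. Add each $j$-line to class $j$ as a new vertex. The edges of $\Gamma$ are as follows.
\begin{enumerate}
\item Distinct lines with a common point are joined. These edges form $\Gamma_0$.
\item A $j$-line of $\Pi_{\mathbf i}$ is joined to all vertices of the sets $W_{\ell,\mathbf i}$ ($j\ne\ell\le k$) and $W_{\ell,i}$ ($\ell>k$, $i\le i_\ell$), except its own fixed coordinates.
\item $W_{\ell,\mathbf i}$ is joined to $W_{\ell',i}$ whenever $\ell\le k<\ell'$ and $i\ne i_{\ell'}$.
\end{enumerate}
For $j<j'\le k$, let $N_{jj'}$ consist of the $j$-lines, the $j'$-lines and the vertices of $W$ outside classes $j,j'$. Thus $t=\binom k2$.

Two intersecting lines and their $r-2$ common coordinates verify (ii). For (i), suppose that a transversal in $N_{jj'}$ is independent. As $k\ge3$, rule 3 shows that its vertices in $W$ are coordinates of one box $\Pi_{\mathbf i}$. Any other pattern exceeds $\mathbf i$ in some position, so by rule 2 both its lines lie in $\Pi_{\mathbf i}$. By rule 2 again, they have the same coordinates outside $j,j'$. Hence they intersect, a contradiction.

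For each $j$, the number of $j$-lines is $P=zs^{r-1}$, where
\[
z=\binom{q^2-1}{q-1}q^{-q}\ge\frac{(q-1)^q}{q\cdot q!}.
\]
The boxes contain $Ps$ points, so at most $P$ lines are pairwise disjoint. Thus $\tau(\Gamma_0)\ge(k-1)P$. Rule 2 gives each line at most $rs$ edges, so $e(\Gamma)\le\binom k2Ps+krPs+O(s^2)$. Choose $s$ with $Ps=(1+o(1))n$. Then \eqref{ratio} gives
\[
g_r(n,m)\ge(1-o(1))\frac{(k-1)m}{k(r+k)s}=(1-o(1))\,\frac{2r(k-1)}{k(r+k)}\Big(\frac{z(r-1)}{4r}\Big)^{1/r}\Phi_r(n,m).
\]
By Stirling's formula, the coefficient has lower limit at least $2e$ as $r\to\infty$. Let $\alpha_r$ be the larger of the two coefficients, using only the first when $r=4$. Since $\alpha_r\le\beta_r$, it tends to $2e$.
\end{proof}

We finish by checking that (c) refutes the conjecture. The graph $H=H_{r,s,t}(n)$ of \cite{pss}, where $t\le n/16$, is obtained from $T_r(n-t)$ by deleting $t$ disjoint copies of a graph $G_{r,s}$ and adding $t$ vertices. Each new vertex is joined to one copy, and possibly to other new vertices. The recursive definition of $G_{r,s}$ shows that it has minimum degree at least $2$. It also shows that, as $s\to\infty$, it has $O(s^{r-1})$ vertices, $(4(r-1)+o(1))s^r$ edges and a vertex cover of size $(2+o(1))s^{r-1}$.

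Suppose that $H\in\mathcal S_r(n,m)$ with $n\ll m\ll n^{\frac{r+1}r}$. By \eqref{delete},
\[
m+O(1)\ge t\big(n'-3t/2+e(G_{r,s})-|G_{r,s}|\big),
\]
so $t=O(m/n)$. If $s$ is bounded, then $g_r(H)=O(t)=o(\Phi_r(n,m))$. If $s\to\infty$, then $m\ge(1-o(1))t(n'+4(r-1)s^r)$, and so $g_r(H)\le(2+o(1))ts^{r-1}\le(1+o(1))\Phi_r(n,m)$.

\section{Beyond the Threshold}\label{threshold}

\subsection{Finding a Tur\'an subgraph}

The following is a logarithmic form of the covering lemma in \cite{hmst}, which bounds $\E f(S_1)$ from below.

\begin{lemma}\label{cover}
Let $S_1,\dots,S_k$ be independent, identically distributed subsets of a set of size $Q$. Let $J$ be their union, and put $f(A)=\P(A\subseteq J)$. Then $\E\log_2f(S_1)\ge-Q/k$.
\end{lemma}

\begin{proof}
By independence and symmetry, the mutual information satisfies
\[
kI(S_1;J)\le I(S_1,\dots,S_k;J)\le H(J)\le Q.
\]
The law of $J$ given $S_1=A$ is supported on supersets of $A$. Its relative entropy with respect to the law of $J$ is therefore at least $-\log_2f(A)$. The average of these relative entropies is $I(S_1;J)$.
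\end{proof}

For two classes, the next lemma is essentially the solution in \cite{hmst} of a conjecture of Singer and Sudan \cite{ss}, and the idea of taking unions of random samples comes from there. One cannot simply treat the pairs of classes in succession, since each step may greatly increase the density of the other pairs. We handle all classes at once.

\begin{lemma}\label{independent}
Let $F$ be $r$-partite with non-empty classes $U_1,\dots,U_r$, and let its edge set be a union of at most $Q$ bicliques. Suppose that each vertex has at most $\varepsilon|U_i|$ neighbours in each $U_i$, where $\varepsilon\le1/(2r)$. For every integer $k\ge1$, there are sets $X_i\subseteq U_i$ whose union is independent and which satisfy
\[
\prod_i\frac{|X_i|}{|U_i|}\ge(1-r\varepsilon)^{r(k+1)}2^{-2Q/k}.
\]
\end{lemma}

\begin{proof}
Independently for each $i$, let $R_i$ consist of $k$ independent uniform samples from $U_i$. Say that $R_i$ \emph{captures} $u\in U_i$ if it meets every one of the given bicliques that contains $u$. Let $X_i$ be the set of captured vertices of $U_i$ with no neighbour in $R_1\cup\dots\cup R_r$. If $u\in X_i$ and $v\in X_j$ were adjacent, a biclique containing $uv$ would meet $R_i$, giving $v$ a neighbour there. So $\bigcup X_i$ is independent.

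There are at least $(1-r\varepsilon)^r\prod|U_i|$ independent transversals $\mathbf u=(u_1,\dots,u_r)$. For each, let $L_i(\mathbf u)$ be the set of vertices of $U_i$ with no neighbour among the $u_j$, $j\ne i$. Then $|L_i(\mathbf u)|\ge(1-r\varepsilon)|U_i|$. Let $f_i(\mathbf u)$ be the probability that $k$ independent uniform samples from $L_i(\mathbf u)$ capture $u_i$. We have
\[
\P\Big(\mathbf u\in\prod_iX_i\Big)=\prod_i\Big(\frac{|L_i(\mathbf u)|}{|U_i|}\Big)^kf_i(\mathbf u)\ge(1-r\varepsilon)^{rk}\prod_if_i(\mathbf u).
\]

Now choose $\mathbf u$ uniformly among independent transversals. Given the other coordinates, $u_i$ is uniform on $L_i(\mathbf u)$. Identify each vertex with the set of bicliques containing it. Lemma~\ref{cover} then gives $\E\log_2f_i(\mathbf u)\ge-Q_i/k$, where $Q_i$ is the number of bicliques with a side in $U_i$. As $\sum Q_i\le2Q$, Jensen's inequality gives $\E\prod_if_i(\mathbf u)\ge2^{-2Q/k}$. Summing over $\mathbf u$ gives the required bound for $\E\prod|X_i|$.
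\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{beyond}]
The bound $\log n$ is trivial, so assume $C\le(\log n)^{2/r}$. Apply Lemma~\ref{partition} with $\eta=\eta_0$.

If $C$ is at most a small constant, Corollary~\ref{bicliques} with $D=n^{1/r}$ gives $|T|+\tau(F)=O(Cn)$. Balancing the classes costs a further $O(Cn+\sqrt m)=O(Cn)$ vertices, and we are done.

Otherwise, let $D$ be a large constant multiple of $m/n$. Then $D\ge|T|$, and the set $U_i$ of vertices of $V_i$ with $F$-degree at most $D$ has size at least $n/(2r)$. By Corollary~\ref{bicliques}, Lemma~\ref{independent} applies with $\varepsilon=2rD/n$ and $Q=\Theta(D^{r-1})$. Take $k=\lceil\sqrt{Q/\varepsilon}\rceil$. Since $\varepsilon Q=O(C^r)$, each $X_i$ has at least $n\exp(-O(C^{r/2}))$ vertices. These sets span a complete $r$-partite subgraph of $G$, which we trim to equal parts.
\end{proof}

\subsection{A random construction}

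\begin{proof}[Proof of the lower bound in Theorem~\ref{beyond}]
For bounded $C$, use $g_r^*\ge g_r$, Theorem~\ref{pss} and monotonicity in $m$. By monotonicity again, we may assume that $C_1\le C\le(\log n)^{2/r}$ for a large constant $C_1$.

Put $q=r-2$. Let $s$ be a power of two with $m/(4rn)<s\le m/(2rn)$, and let $d=\lfloor cC^{r/2}\rfloor$. Here $c>0$ is a small constant, chosen in particular so that $8^{rd}\le s$ and $(3/4)^d\ge n^{-1/(2r)}$.

Let $T=W_0\cup\dots\cup W_q$, where the $W_\ell$ are disjoint copies of $\mathbb F_2^{\log_2s}$. Join $W_\ell$ completely to $W_{\ell'}$ for $1\le\ell<\ell'\le q$. For $\ell\ge1$, join $x\in W_0$ to $w\in W_\ell$ when $x\cdot w=1$. Call the $(r-1)$-cliques of $T$ \emph{flags}, and write them as $(x,\mathbf w)$ with $\mathbf w=(w_1,\dots,w_q)$.

Add a copy of $T_r(n-|T|)$ with classes $V_1,\dots,V_r$. It has at least $t_r(n)-m/2$ edges. Reserve one vertex in each of $V_1,V_2$. Every other $u\in V_1\cup V_2$ independently chooses flags as follows. It picks $x_1,\dots,x_d\in W_0$ independently and uniformly. If these are linearly dependent, it chooses no flags. Otherwise, for each $i\in[d]$ and $\ell\in[q]$, it independently picks $w_{\ell,i}\in W_\ell$ uniformly among the $s/2^d$ solutions of
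\[
x_j\cdot w=\delta_{ij}\qquad(j\in[d]),
\]
and chooses the flags $h_i=(x_i,w_{1,i},\dots,w_{q,i})$. For $r=2$, this is essentially the example showing that the Singer--Sudan bound is tight \cite{ss,hmst}.

Join $u$ to the vertices of its chosen flags. The equations ensure that $N(u)$ contains no other flag. Finally, delete the edge between $a\in V_1$ and $b\in V_2$ whenever they chose a common flag. A $K_{r+1}$ would have to consist of a flag, a vertex of $V_1$ and a vertex of $V_2$. So the resulting graph $G_0$ is $K_{r+1}$-free, and restoring any deleted edge creates a $K_{r+1}$.

\begin{claim}\label{few}
The expected number of deleted edges is at most $m/4$.
\end{claim}

\begin{proof}
For a flag $h=(x,\mathbf w)$, put $\pi(h)=\P(h_1=h)$. Then
\[
\pi(h)\le s^{-1}(2^d/s)^q\,\P(x_j\cdot w_\ell=0\text{ for all }j\ge2\text{ and all }\ell).
\]
If $w_1,\dots,w_q$ are linearly independent, this is $2^qs^{1-r}$. There are $O(s^q)$ other flags, and each has $\pi(h)\le2^{qd}s^{1-r}$. Hence $\sum_h\pi(h)^2=O(s^{1-r})$. The expected number of deleted edges is at most $n^2d^2\sum_h\pi(h)^2=O(c^2m)$, with a constant independent of $c$.
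\end{proof}

\begin{claim}\label{spread}
If a set $I$ contains at most half of all flags, then the probability that all flags chosen by $u$ lie in $I$ is $O((3/4)^d)$.
\end{claim}

\begin{proof}
Put $\psi(x)=(2/s)^q|\{\mathbf w:(x,\mathbf w)\in I\}|$. There are at most $s(s/2)^q$ flags, so $\E\psi(x_i)\le1/2$. Define
\[
Y_i=(2^d/s)^q\,\big|\{\mathbf w:(x_i,\mathbf w)\in I,\ x_j\cdot w_\ell=0\text{ for all }j\ne i\text{ and all }\ell\}\big|.
\]
Given linearly independent $x_1,\dots,x_d$, the probability in question is $\prod_iY_i$.

Condition on $x_i$ alone, and view the count in $Y_i$ as a sum of indicators. The indicator of a linearly independent $\mathbf w$ has mean $2^{-q(d-1)}$, and only $O(s^{q-1})$ tuples are dependent. The indicators of $\mathbf w$ and $\mathbf w'$ are independent whenever their $2q$ vectors are linearly independent, which fails for $O(s^{2q-1})$ pairs. Thus
\[
\E(Y_i\mid x_i)=\psi(x_i)+O(2^{qd}/s),\qquad\operatorname{Var}(Y_i\mid x_i)=O(4^{qd}/s).
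\]
By Chebyshev's inequality, $Y_i\le\psi(x_i)+1/4$ for all $i$, except with probability $O(d4^{qd}/s)$. The $x_i$ are linearly dependent with probability at most $2^d/s$. So the required probability is at most
\[
\E\prod_i\big(\psi(x_i)+\tfrac14\big)+O(2^{-d})\le(3/4)^d+O(2^{-d}).\qedhere
\]
\end{proof}

Let $R$ be a large constant multiple of $(3/4)^dn$. For each $I$ as in Claim~\ref{spread}, Chernoff's inequality shows that, with probability at least $1-2^{-R}$, at most $R+2$ vertices of $V_1\cup V_2$ have all their chosen flags in $I$. There are at most $s^{r-1}\le n^{1-1/r}\log^2n=o(R)$ flags, so with high probability this holds for every such $I$. By Claim~\ref{few} and Markov's inequality, we may fix an outcome with this property in which at most $m/2$ edges are deleted. Extend $G_0$ to a graph $G\in\mathcal S_r(n,m)$.

Suppose that $G$ contains $T_r(N)$ with $N/r>R+|T|+3$. By Observation~\ref{complete}, there are sets $A\subseteq V_1$ and $B\subseteq V_2$, completely joined to each other and each of size greater than $R+2$. No flag is chosen both from $A$ and from $B$. So for one of these two sets, the chosen flags form at most half of all flags, a contradiction. As $|T|=o(R)$, we conclude that
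\[
n-g_r^*(n,m)=O((3/4)^dn)\le n\exp(-\Omega(C^{r/2})).\qedhere
\]
\end{proof}

\section{Final Remarks and Open Problems}\label{remarks}

For $r\ge4$, Theorem~\ref{constants} determines the constant only up to a factor that tends to $1$ as $r\to\infty$. We have not shown that a limiting constant exists, and we made no attempt to optimize the factor $17/16$.

\begin{problem}
Let $r\ge4$ and $n\ll m\ll n^{\frac{r+1}r}$. Does $g_r(n,m)/(mn^{-1/r})$ converge, and to what?
\end{problem}

Theorem~\ref{beyond} leaves open the constant in the exponent. Once $C$ exceeds $(\log n)^{2/r}$, it says only that the guaranteed Tur\'an subgraph has at most $n^{1-\Omega(1)}$ vertices.

\begin{problem}
Does $C^{-r/2}\log\big(n/(n-g_r^*(n,Cn^{\frac{r+1}r}))\big)$ converge as $n\to\infty$ and then $C\to\infty$?
\end{problem}

\end{document}
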